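\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ns}{\mathfrak{N}}
\newcommand{\RN}{\mathcal{N}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mult}{\mathsf{m}}
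\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Feingold--Peres conjecture for generic eigenbases of quantum cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum cat maps are a standard model of quantum chaos on the torus. Feingold and Peres predicted that the quantum variance of an observable is asymptotic to the sum of its classical autocorrelations divided by the dimension. For Hecke eigenfunctions of cat maps at prime values of the inverse Planck constant $N$, this is known to be false. We prove that it is true for almost all $N$ when the eigenbasis is drawn from Haar measure in each eigenspace. The result covers all ergodic cat maps on $\T^{2g}$ that have irreducible characteristic polynomial and satisfy the usual parity condition. The companion prediction of Gaussian fluctuations turns out to depend on the arithmetic of the map. We prove it along an infinite sequence of $N$ for every such map, and for almost all $N$ for a class of maps in higher dimensions. On $\T^2$, assuming the generalized Riemann hypothesis, we show that it fails for almost all $N$: the scaled matrix elements converge in distribution to zero, although their variance converges to the classical value.
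\end{abstract}

\maketitle

\section{Introduction}

When a classical system is ergodic, the diagonal matrix elements of a quantized observable converge in mean square to its classical average. Feingold and Peres \cite{FP} and Eckhardt et al.\ \cite{EFK} predicted the size and the shape of the deviations for chaotic systems. Let $A$ be a symplectic map of $\T^{2g}$, quantized on a space of dimension $H=N^g$, and let $(\varphi_j)_{j=1}^H$ be an orthonormal eigenbasis. For a smooth real observable $a$, put $a_0=a-\int a$ and
\[
F_j=\sqrt H\,\langle\varphi_j|\Op_N(a_0)|\varphi_j\rangle,\qquad
V(a,\theta)=\sum_{t\in\Z}e^{2\pi i\theta t}\int_{\T^{2g}}a_0(x)\,a_0(A^tx)\,dx,\qquad V(a)=V(a,0).
\]
The prediction has two parts. As $N\to\infty$,
\begin{equation}\label{eq:FP}
S_N(a):=\frac1H\sum_{j=1}^HF_j^2\longrightarrow V(a),\qquad\qquad
\mu_N:=\frac1H\sum_{j=1}^H\delta_{F_j}\longrightarrow\RN(0,V(a)).
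\end{equation}
For general Anosov systems only a logarithmic bound on the unscaled variance $S_N(a)/H$ is known \cite{Ze94,Schubert}. Asymptotic formulas are available for arithmetic systems such as the modular surface \cite{LS}, where they deviate from the prediction.

The most studied quantum maps are the cat maps \cite{HB}, for which $A$ is linear. Here too the known results go against \eqref{eq:FP}. For $g=1$, $N$ prime and the Hecke eigenbasis \cite{KR00}, Kurlberg and Rudnick \cite{KR05} showed that $S_N(a)$ tends to an arithmetic constant which in general differs from $V(a)$, and that the fourth moment is not Gaussian. Rosenzweig \cite{Ro} computed the fifth moment, and the same constant governs sums over short spectral windows \cite{KRR}. Kelmer found further deviations at prime powers \cite{Ke08} and in higher dimensions \cite{Ke10}. Schubert \cite{Schubert} showed that the logarithmic bound can be attained when the quantum period is very short. All of this concerns sparse sets of $N$. For almost all $N$ it is known that every eigenfunction equidistributes. This was proved for $g=1$ in \cite{KR01}, with rates up to $N^{-1/60+\epsilon}$ in \cite{Bo,OSV}, and for a large class of maps with $g>1$ in \cite{KORS}. To our knowledge, no asymptotic formula for the variance has been proved along a set of $N$ of positive density.

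For almost all $N$ the spectrum of a cat map is degenerate, so one has to say which eigenbasis is meant. The generic choice is to sample it from Haar measure, independently in each eigenspace. We call this a \emph{random eigenbasis}. Such bases were introduced on the sphere by Zelditch \cite{Ze92}, and their equidistribution for cat maps was studied by Schwartz \cite{Schwartz}. Shou \cite{Shou} proved a version of \eqref{eq:FP} for random eigenbases of the Walsh-quantized baker's maps, whose period is logarithmic in the dimension.

In this paper we prove the first part of \eqref{eq:FP} for random eigenbases of cat maps, for almost all $N$. We then show that the second part holds or fails depending on the multiplicative orders of $A$ modulo the prime factors of $N$.

\subsection{Main results}
Throughout, $A\in\mathrm{Sp}(2g,\Z)$ satisfies the parity condition $A\equiv I\bmod 2$. Its characteristic polynomial $f$ is irreducible over $\Q$, and a root $\lambda$ of $f$ is not a root of unity. For $g=1$ the last two conditions just say that $A$ is hyperbolic. We write $\ord(A,N)$ for the order of $A$ modulo $N$, and set
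\[
P=\ord(A,N),\qquad d=H/P,\qquad \Z_P=\tfrac1P\Z/\Z .
\]
For the values of $N$ that we consider, the propagator $U=U_N(A)$ can be normalized so that $U^P=I$. For $\alpha\in\Z_P$, let $d_\alpha\ge0$ be the multiplicity of the eigenvalue $e^{2\pi i\alpha}$. If $\theta_j\in\Z_P$ is the eigenphase of $\varphi_j$ and $\delta\in\Z_P\setminus\{0\}$, we put
\[
I_\delta=\{(j,k):\theta_j-\theta_k=\delta\},\qquad F_{jk}=\sqrt H\,\langle\varphi_j|\Op_N(a_0)|\varphi_k\rangle .
\]

\begin{thm}[variance]\label{thm:var}
There is a set $\Ns$ of integers of natural density one, depending only on $A$, such that the following hold for every real $a\in C^\infty(\T^{2g})$ as $N\to\infty$ in $\Ns$.
\begin{enumerate}[(i)]
\item For a random eigenbasis, $\E|S_N(a)-V(a)|^2\to0$. In particular $S_N(a)\to V(a)$ in probability.
\item For every orthonormal eigenbasis, and uniformly in $\delta\in\Z_P\setminus\{0\}$,
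\[
\frac1{|I_\delta|}\sum_{(j,k)\in I_\delta}|F_{jk}|^2=V(a,\delta)+o(1).
\]
\item The smallest nonzero $d_\alpha$ tends to infinity, and $\frac1P\sum_\alpha(d_\alpha/d-1)^2\to0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (i) cannot hold for all eigenbases. Fix $a$ with $V(a)>0$, and compress $\Op_N(a_0)$ to each eigenspace. In a basis that diagonalizes these compressions, $S_N(a)\sim d\,V(a)\to\infty$ by Proposition~\ref{prop:sum}. In a basis where each compression has constant diagonal, $S_N(a)\to0$ by \eqref{eq:means} and part (iii).
\end{rmk}

We say that \emph{the Gaussian law holds} along a set of $N$ if, for every real smooth $a$ and for a random eigenbasis, the following limits hold weakly in probability:
\[
\mu_N\to\RN(0,V(a)),\qquad
\frac1{|I_{\delta_N}|}\sum_{(j,k)\in I_{\delta_N}}\delta_{F_{jk}}\to\CN(0,V(a,\theta))\quad\text{whenever }0\ne\delta_N\in\Z_P,\ \delta_N\to\theta .
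\]
Here $\CN(0,\sigma^2)$ is the rotation invariant complex Gaussian law with second moment $\sigma^2$. The second limit is the off-diagonal form of the eigenstate thermalization hypothesis.

\begin{thm}[Gaussian fluctuations]\label{thm:gauss}
\leavevmode
\begin{enumerate}[(i)]
\item For every $A$ there is an infinite set of $N$ along which the conclusions of Theorem~\ref{thm:var} and the Gaussian law hold.
\item If $\Q(\lambda)$ is abelian over $\Q$ and $\Q(\lambda+\lambda^{-1})$ is not cyclic over $\Q$, then the Gaussian law holds along the density one set $\Ns$.
\end{enumerate}
\end{thm}

Both parts come from a single criterion, Theorem~\ref{thm:crit}. An explicit map on $\T^8$ satisfying (ii) is given at the end of Section~\ref{sec:gauss}. For that map, both parts of \eqref{eq:FP} therefore hold for almost all $N$. On $\T^2$ the outcome is the opposite.

\begin{thm}[collapse]\label{thm:collapse}
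Let $g=1$, and assume the Riemann hypothesis for all Dedekind zeta functions (GRH). Then there is a subset of $\Ns$ of density one along which, for every real smooth $a$ and a random eigenbasis,
\[
\E\Big[\frac1N\sum_{j=1}^N|F_j|\Big]\to0 .
\]
In particular $\mu_N\to\delta_0$ weakly in probability, while $S_N(a)\to V(a)$.
\end{thm}

\begin{rmk}
When $V(a)>0$, the classical variance is thus carried by a vanishing proportion of the eigenfunctions, and by H\"older's inequality the fourth moment of $\mu_N$ tends to infinity in probability. GRH is used only in Lemma~\ref{lem:special}, to find primes modulo which $A$ has nearly maximal order. A proof of GRH has been reported very recently (see the account in \cite{FB}). We have not examined it and keep GRH as a hypothesis. Theorems~\ref{thm:var} and~\ref{thm:gauss} are unconditional.
\end{rmk}

\subsection{Outline and notation}
\begin{itemize}
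\item Section~\ref{sec:back} collects facts on cat maps, Hecke tori and random quadratic forms, and outlines the proof.
\item Section~\ref{sec:reg} lists the arithmetic conditions that we need on $N$ and shows that almost all $N$ satisfy them.
\item Section~\ref{sec:mult} studies the multiplicities, and how an observable is distributed among the eigenspaces.
\item Sections~\ref{sec:var}, \ref{sec:gauss} and~\ref{sec:collapse} prove Theorems~\ref{thm:var}, \ref{thm:gauss} and~\ref{thm:collapse} respectively.
\end{itemize}
We write $e(x)=e^{2\pi ix}$, and $\|\cdot\|_2$, $\|\cdot\|_4$ for Schatten norms. The letter $p$ denotes a prime. Implied constants may depend on $A$ and on the observable.

\section{Background and preliminaries}\label{sec:back}

\subsection{Classical cat map}
Frequencies $n\in\Z^{2g}$ are row vectors, $a(x)=\sum_n\hat a(n)e(nx)$, and $\omega$ is the standard symplectic form. Since $f$ is irreducible, $\Q^{2g}$ is a one-dimensional vector space over $\Q[A]\cong\Q(\lambda)$. Hence for $n\ne0$ the map $t\mapsto nA^t$ is injective, and
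\[
\Delta(n):=[\Z^{2g}:n\Z[A]]=|\det(n,nA,\dots,nA^{2g-1})|\quad\text{satisfies}\quad1\le\Delta(n)\ll|n|^{2g}.
\]
In Fourier terms,
\begin{equation}\label{eq:Vfourier}
V(a,\theta)=\sum_{n\ne0}\sum_{t\in\Z}e(\theta t)\,\hat a(n)\overline{\hat a(nA^t)} .
\end{equation}
Each pair of frequencies occurs at most once, so the series converges absolutely. If $a^R$ is the truncation of $a$ to $|n|\le R$, then $V(a^R,\theta)\to V(a,\theta)$ and $V(a-a^R,\theta)\to0$ as $R\to\infty$, uniformly in $\theta$.

\subsection{Quantum cat map}
We follow the conventions of \cite[\S\S1--2]{KORS}. On $L^2((\Z/N\Z)^g)$ define, for $n=(n_1,n_2)$,
\begin{equation}\label{eq:T}
T(n)\phi(y)=e\Big(\frac{n_1\cdot n_2}{2N}\Big)e\Big(\frac{n_2\cdot y}{N}\Big)\phi(y+n_1),\qquad \Op_N(a)=\sum_n\hat a(n)T(n).
\end{equation}
Then $T(n)T(m)=e(\omega(n,m)/2N)\,T(n+m)$. The operator $T(n)$ depends only on $n\bmod2N$, and up to sign only on $n\bmod N$. As $n$ runs over representatives modulo $N$, the $H^{-1/2}T(n)$ form an orthonormal basis of the space of operators. The propagator $U$ is the unitary operator, unique up to a phase, with $U^*T(n)U=T(nA)$ for all $n$.

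\begin{lem}\label{lem:trace}
For all $N$, all $t$ and all $n\ne0$, we have $|\Tr(T(n)U^t)|^2\le4^g\Delta(n)$.
\end{lem}
\begin{proof}
Conjugating by $T(mA^t)$ gives $\Tr(T(n)U^t)=\Tr(T(mA^t)T(n)T(-m)U^t)$. So the modulus of the trace is constant on cosets of the image of $A^t-I$ modulo $N$. This image has $H^2/|\mathcal K|$ elements, where $\mathcal K$ is the kernel. The squared moduli sum to $H^2$ over $n\bmod N$, so $|\Tr(T(n)U^t)|^2\le|\mathcal K|$.

For $m\in\mathcal K$ the same identity shows that the trace equals $\pm e(\omega(m,n)/N)$ times itself. If the trace is nonzero, then $\omega(m,2n)\equiv0\bmod N$ for all $m\in\mathcal K$. As $\mathcal K$ is $A$-invariant, it is orthogonal modulo $N$ to the lattice $2n\Z[A]$. Thus $|\mathcal K|\le[\Z^{2g}:2n\Z[A]]=4^g\Delta(n)$.
\end{proof}

Suppose that $U^P=I$. The spectral projections are then $\Pi_\alpha=\frac1P\sum_{t\bmod P}e(-\alpha t)U^t$. Parseval's identity on $\Z_P$, Lemma~\ref{lem:trace} and the decay of $\hat a$ give
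\begin{equation}\label{eq:means}
\sum_\alpha|\Tr(T(n)\Pi_\alpha)|^2\le4^g\Delta(n),\qquad\sum_\alpha|\Tr(\Op_N(a_0)\Pi_\alpha)|^2\ll1 .
\end{equation}

\subsection{Hecke tori}\label{sec:hecke}
The following decomposition is that of Kelmer \cite{Ke10}. Let $p\nmid2\disc f$. Then $\F_p[A]$ is a product of fields, and $\F_p^{2g}$ is a free module of rank one over it. Taking adjoints with respect to $\omega$ gives the involution $\bar A=A^{-1}$. Grouping each field with its image, we obtain $\F_p[A]=\prod_vE_v$ and an orthogonal decomposition $\F_p^{2g}=\bigoplus_vW_v$. We call the indices $v$ the \emph{places} over $p$. There are at most $g$ of them.

The involution is nontrivial on $E_v$. Otherwise $A=\pm1$ there, and $W_v$ would be a one-dimensional symplectic space. So $E_v$ is either a quadratic extension of the fixed field $k_v$, or $k_v\times k_v$. Put $q_v=|k_v|$ and $\Nm x=x\bar x$. The \emph{Hecke torus} $C_v=\{B\in E_v:\Nm B=1\}$ is cyclic of order $q_v\pm1$ and contains the component of $A$.

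For the rest of this subsection we fix a place and drop the index. We use two elementary facts:
\begin{equation}\label{eq:conic}
\begin{gathered}
\text{for $B,B'\in C$, each of $B\pm B'$ is zero or a unit;}\\
\text{for a unit $\sigma\in E$, the map $B\mapsto\Nm(B-\sigma)$ is at most two-to-one on $C$.}
\end{gathered}
\end{equation}
If $E=k\times k$, then $C=\{(b,b^{-1})\}$, which gives the first. For the second, $\Nm(B-\sigma)=1+\Nm\sigma-\bar\sigma B-\sigma B^{-1}$, so a fibre is cut out by a quadratic equation in $B$, or in $b$.

Identify $W$ with $E$ by choosing a generator. Then $\omega(x,y)=\Tr_{E/\F_p}(\xi x\bar y)$ for a unit $\xi$ with $\bar\xi=-\xi$. For a nontrivial additive character $\psi$ of $k$, let $T$ be the irreducible unitary representation, of dimension $q$, of the relations
\[
T(x)T(y)=\psi\big(\tfrac12\xi(x\bar y-\bar xy)\big)T(x+y).
\]
It is unique by the Stone--von Neumann theorem. Since $C$ is cyclic, there is therefore a unitary representation $\rho$ of $C$ with $\rho(B)^*T(x)\rho(B)=T(xB)$. Write $\rho(B)=\sum_{\chi\in\widehat C}\chi(B)\pi_\chi$ and $\mult(\chi)=\operatorname{rank}\pi_\chi$. For $x\in E$ and $\gamma\in\widehat C$, define a measure on $\widehat C$ by
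\[
w_{x,\gamma}(\chi)=\frac{|C|}q\,\|\pi_{\chi\gamma}T(x)\pi_\chi\|_2^2 .
\]
Parts (i) and (ii) of the next lemma are standard, see \cite{Ke10,KRR}. The fourth moment count in (iii) goes back to \cite{KR00,KR01}.

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}[(i)]
\item For $B\ne1$ we have $|\Tr\rho(B)|=1$ and $\Tr(T(x)\rho(B))=\Tr\rho(B)\,\psi(c(B)\Nm x)$, where $c(B)=\frac\xi2\cdot\frac{1+B}{1-B}$ is an injective map from $C\setminus\{1\}$ to $k$.
\item After twisting $\rho$ by a character, $\mult(\chi)=1$ for $\chi\ne1$ and $\mult(1)\in\{0,2\}$. We fix this twist.
\item The total mass of $w_{x,\gamma}$ is at most $q^2$. If $x$ is a unit, it is a probability measure and $\sum_\chi w_{x,\gamma}(\chi)^2\le6/q$.
\item For units $x,y$, the matrix with entries $\Tr(T(y)^*T(xB')\rho(B))$, indexed by $B\in C\setminus\{1\}$ and $B'\in C$, has operator norm at most $\sqrt{2q}$.
\end{enumerate}
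\end{lem}
\begin{proof}
(i) Write $x=y(B-1)$. Conjugating by $T(yB)$,
\[
\Tr\rho(B)=\Tr(T(yB)T(-y)\rho(B))=\psi\big(-\tfrac12\xi(B-\bar B)\Nm y\big)\Tr(T(x)\rho(B)),
\]
and $\frac12\xi(B-\bar B)\Nm y=c(B)\Nm x$. The $q^2$ numbers $|\Tr(T(x)\rho(B))|^2$ are thus equal. They sum to $q^2$, so each is $1$. Injectivity follows from $B=(2c-\xi)/(2c+\xi)$.

(ii) By (i), $\sum_\chi\mult(\chi)^2=(q^2+|C|-1)/|C|$. Since $\sum_\chi\mult(\chi)=q$ and $|C|=q\pm1$, this gives $\sum_\chi(\mult(\chi)-1)^2=1$.

(iii) Consider
\begin{equation}\label{eq:Qgamma}
Q_\gamma:=\sum_\chi\pi_{\chi\gamma}T(x)\pi_\chi=\frac1{|C|}\sum_{B\in C}\gamma(B)T(xB).
\end{equation}
The total mass is $\frac{|C|}q\|Q_\gamma\|_2^2\le|C|\le q^2$. If $x$ is a unit, the $xB$ are distinct and the mass is $1$. By \eqref{eq:conic}, the equation $B_1+B_3=B_2+B_4$ has $|C|^2$ solutions with both sides zero and at most $2|C|^2$ others. Hence $\|Q_\gamma\|_4^4\le3q/|C|^2$. The blocks of $Q_\gamma$ have orthogonal domains, orthogonal ranges and rank at most two. Therefore $\sum_\chi w_{x,\gamma}(\chi)^2\le2(|C|/q)^2\|Q_\gamma\|_4^4\le6/q$.

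(iv) Up to a phase in each row and each column, the entry is $\psi(c(B)\Nm(xB'-y))$. This matrix is built from the Fourier matrix $(\psi(ss'))_{s,s'\in k}$, of norm $\sqrt q$. It uses each row at most once by (i), and each column at most twice by \eqref{eq:conic}.
\end{proof}

\subsection{Random quadratic forms}
Let $u$ be a uniform unit vector in $\C^D$ and $M$ a matrix. We use the standard formulas (see \cite{CS})
\begin{equation}\label{eq:moments}
\E\langle u|M|u\rangle^k=\frac{\sum_{\sigma\in S_k}\prod_{c}\Tr M^{|c|}}{D(D+1)\cdots(D+k-1)},\qquad
\E|\langle u|M|u\rangle|^2=\frac{\|M\|_2^2+|\Tr M|^2}{D(D+1)},
\end{equation}
where $c$ runs over the cycles of $\sigma$.

\begin{lem}\label{lem:haar}
Let $M$ be Hermitian, let $(u_j)$ be a Haar random orthonormal basis of $\C^D$, and let $S=\sum_j\langle u_j|M|u_j\rangle^2$. Then $\E S=(\|M\|_2^2+|\Tr M|^2)/(D+1)$ and $\Var S\ll(\E S)^2/D$.
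\end{lem}
\begin{proof}
The mean is given by \eqref{eq:moments}. The unitary group with the Hilbert--Schmidt metric satisfies the Poincar\'e inequality $\Var S\ll D^{-1}\E|\nabla S|^2$, with an absolute constant \cite[Theorem 5.16]{Me}. Write $M$ in the basis $(u_j)$, and let $\Theta$ be its diagonal part. The derivative of $S$ in a skew-Hermitian direction $X$ is $2\Tr([\Theta,M]X)$, so $|\nabla S|^2\le16\sum_jM_{jj}^2(M^2)_{jj}$. With $s^2=\|M\|_2^2+|\Tr M|^2$ we have $|\Tr M^k|\le s^k$ for all $k\ge1$. By \eqref{eq:moments}, $\E M_{jj}^4\ll s^4/D^4$ and $\E(M^2)_{jj}^2\ll s^4/D^2$. Cauchy--Schwarz now gives $\E|\nabla S|^2\ll s^4/D^2\ll(\E S)^2$.
\end{proof}

\subsection{Proof outline}
With $M_\alpha=\Pi_\alpha\Op_N(a_0)\Pi_\alpha$, Lemma~\ref{lem:haar} gives
\begin{equation}\label{eq:ES}
\E S_N(a)=\sum_{\alpha\in\Z_P}\frac{\|M_\alpha\|_2^2+|\Tr M_\alpha|^2}{d_\alpha+1}.
\end{equation}
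We use the method of Shou \cite{Shou} to reduce the moments of the $F_j$ to such traces, and to evaluate them by expanding $\Pi_\alpha$ in powers of the propagator. In the Walsh model of \cite{Shou}, $d_\alpha$ and $\|M_\alpha\|_2^2$ have the same asymptotics for every $\alpha$. For cat maps this is not available. The multiplicities can be far below their average $d$, and the proof of Theorem~\ref{thm:collapse} shows that $\|M_\alpha\|_2^2$ can concentrate on a vanishing fraction of the $\alpha$.

We therefore regard $\alpha\mapsto\|\Pi_\alpha T(n)\Pi_\alpha\|_2^2/d$ as a probability measure, and show that it comes from a mixture of product measures over the places of $N$. Under this measure, small eigenspaces are rare enough that $d_\alpha+1$ may be replaced by $d$ in \eqref{eq:ES}. What remains is the classical variance. The shape of the fluctuations is decided by whether the measure is asymptotically uniform (Section~\ref{sec:gauss}) or asymptotically singular (Section~\ref{sec:collapse}).

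\section{Regular values of $N$}\label{sec:reg}

\begin{defn}
An infinite set of integers is \emph{regular} if each of its elements comes with a coprime factorization $N=N_0N_1$, where $N_1$ is squarefree and prime to $2\disc f$, such that the following hold as $N\to\infty$ in the set.
\begin{enumerate}[(R1)]
\item $\epsilon_N:=\log(2N_0)\sum_{p\mid N_1}1/\log p\to0$.
\item $\ord(A,2N_0)$ divides $\ord(A,N_1)$.
\item $2^{-r}N_1^g/\ord(A,N_1)\to\infty$, where $r$ is the number of places over the primes dividing $N_1$.
\item If $n,m\ne0$ lie in different $A$-orbits in $\Z^{2g}$, then for large $N$ they lie in different $A$-orbits modulo $N$.
\end{enumerate}
\end{defn}

Condition (R4) removes the extra couplings between frequencies that produce the arithmetic variance of \cite{KR05}. It rests on the following form of a theorem of Schinzel \cite{Schinzel}.

\begin{lem}\label{lem:primes}
Let $L\ni\lambda$ be a finite Galois extension of $\Q$. Among the primes that split completely in $L$, each of the following sets has a divergent sum of reciprocals:
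\begin{enumerate}[(i)]
\item for a given $M\ge1$, the primes with $M\mid\ord(A,p)$;
\item for given $n,m\ne0$ in different $A$-orbits, the primes with $nA^t\not\equiv m\bmod p$ for all $t$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to find a suitable set of prime ideals $\mathfrak P$ of positive Dirichlet density in $L$ or a finite extension of it, since the primes of degree one have full density. We use the theorem of Perucca \cite[Main Theorem 1]{Pe} for the multiplicative group. It implies that for each $M$ there is a positive density of $\mathfrak P$ modulo which the order of $\lambda$ is divisible by $M$, and a positive density modulo which it is prime to $M$. This gives (i).

For (ii), write $m=nh(A)$ with $h\in\Q[x]$, and let $\gamma=h(\lambda)\in L^*\setminus\lambda^\Z$. For large $p$, the vector $n$ generates $\F_p^{2g}$ over $\F_p[A]$. Then $nA^t\equiv m$ implies $A^t\equiv h(A)\bmod p$, and so $\lambda^t\equiv\gamma$ modulo every $\mathfrak P\mid p$. We need a positive density of $\mathfrak P$ for which this has no solution $t$.

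Suppose that $\lambda$ and $\gamma$ are multiplicatively independent. They lie in a finitely generated group of $S$-units, so for a large prime $\ell$ they are independent modulo $\ell$th powers in $L$. The same holds in $L(e(1/\ell))$, whose degree over $L$ is prime to $\ell$. By Kummer theory and the Chebotarev theorem, modulo a positive density of primes of this field $\lambda$ is an $\ell$th power and $\gamma$ is not.

Otherwise $\gamma^k=\lambda^j$ with $k\ge1$. If $k\nmid j$, take $\mathfrak P$ modulo which the order of $\lambda$ is divisible by $k$. A solution $t$ would give $k\mid kt-j$, which is false. If $k\mid j$, then $\zeta=\gamma\lambda^{-j/k}$ is a $k$th root of unity different from $1$. Take $\mathfrak P\nmid k$ modulo which the order of $\lambda$ is prime to $k$. Then $\zeta$ is not a power of $\lambda$ modulo $\mathfrak P$.
\end{proof}

\begin{prop}\label{prop:density}
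There is a regular set $\Ns$ of density one on which $N_0\le\log N$.
\end{prop}
\begin{proof}
Fix $\epsilon\in(0,1)$. We show that almost all $N$ have a factorization with $N_0\le\log N$ and $\epsilon_N\le\epsilon$, for which (R2) holds, the quantity in (R3) exceeds $1/\epsilon$, and (R4) holds for $|n|,|m|\le1/\epsilon$. Letting $\epsilon$ decrease to zero slowly with $N$ then proves the proposition.

We cut $N$ at a large gap between its prime factors. Let $Y>2|\disc f|$ be large, and put $K=Y(Y+1)/\epsilon$, $z_1=Y$ and $z_{k+1}=z_k^K$. Let $G_k$ be the set of $N$ with no prime factor in $(z_k,z_{k+1}]$. These sets are periodic with coprime moduli, hence independent, and by Mertens' theorem their densities satisfy $g_k\gg1/K$. Choose $J$ with $\Gamma:=\sum_{k\le J}g_k\ge Y$. Let $N^{(k)}$ be the largest divisor of $N$ with no prime factor above $z_k$, and set
\[
X_k(N)=\frac{\log N^{(k)}}{\log z_k}+\log z_{k+1}\sum_{p\mid N,\ p>z_{k+1}}\frac1{\log p}.
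\]
For $p\notin(z_k,z_{k+1}]$, the number of $N\le x$ in $G_k$ divisible by $p^j$ is $g_kx/p^j+O_{z_{k+1}}(1)$. Mertens' estimates then give
\[
\sum_{N\le x,\ N\in G_k}X_k(N)\le c\,g_kx+o(x)
\]
with an absolute constant $c$. By the inequalities of Chebyshev and Markov, outside a set of upper density $O(1/Y)$ we have
\[
\sum_{k\le J}\mathbf 1_{G_k}(N)\ge\Gamma/2,\qquad\sum_{k\le J}\mathbf 1_{G_k}(N)X_k(N)\le Y\Gamma/2,
\]
and $N$ is not divisible by the square of a prime $p>Y$. For such $N$ there is $k\le J$ with $N\in G_k$ and $X_k(N)\le Y$. Take $N_0=N^{(k)}$. Then $N_1$ is squarefree, $\epsilon_N\le Y(Y+1)/K=\epsilon$, and $N_0\le Z:=z_J^Y$. In particular $N_0\le\log N$ for large $N$.

Let $M$ be a common multiple of $3^s$ and of all $\ord(A,2N')$ with $N'\le Z$, where $s$ is large in terms of $\epsilon$. By Lemma~\ref{lem:primes}(i), almost all $N$ have two prime factors $p>Z$ with $M\mid\ord(A,p)$. They divide $N_1$, which gives (R2). Moreover all $r$ of the orders $|C_v|$ are even, and two of them are divisible by $3^s$. Since $\ord(A,N_1)$ divides their least common multiple,
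\[
2^{r-1}3^s\ord(A,N_1)\le\prod_v|C_v|\le N_1^g\prod_v(1+1/q_v)\ll N_1^g .
\]
This gives the required lower bound in (R3). The finitely many instances of (R4) hold for almost all $N$ by Lemma~\ref{lem:primes}(ii). The exceptional set has upper density $O(1/Y)$ for every large $Y$, so it has density zero.
\end{proof}

\section{Multiplicities and spectral weights}\label{sec:mult}

From now on $N\to\infty$ along a regular set. Put $H_0=N_0^g$, $H_1=N_1^g$ and $P_0=\ord(A,2N_0)$. By (R2), $P=\ord(A,N_1)$ and $P_0\mid P$. Also $P\to\infty$, since $A$ has infinite order. Number the places of $N_1$ as $v=1,\dots,r$, with $q_1\le\dots\le q_r$. Then $v/\log q_v\le g\sum_{p\mid N_1}1/\log p$, that is, $q_v\ge(2N_0)^{v/(g\epsilon_N)}$. Hence
\begin{equation}\label{eq:growth}
H_0^2\sum_{v=1}^r2^vq_v^{-1/4}\to0 .
\end{equation}
The smallest prime factor of $N_1$ tends to infinity. So for fixed $n\ne0$ and large $N$ we have $\gcd(\Delta(n),N_1)=1$, and every component $n_v\in E_v$ is a unit.

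\subsection{Tensor decomposition}
Choose integers with $N_1\tau_0+N_0\tau_1=1$ and $\tau_1$ even. By \cite[\S2]{KORS}, the Chinese remainder theorem gives
\[
T(n)=T_0(n)\otimes T_1(n),\qquad U=U_0\otimes U_1,\qquad U_i^*T_i(n)U_i=T_i(nA).
\]
Here $T_i$ is defined by \eqref{eq:T} with $N_i$ in place of $N$ and both phases raised to the power $\tau_i$. As $T_0(n)$ depends only on $n\bmod2N_0$, the operator $U_0^{P_0}$ is scalar. As $\tau_1$ is even, $T_1(n)$ depends only on $n\bmod N_1$. By the Stone--von Neumann theorem we may identify it with $\bigotimes_vT_v(n_v)$, with $T_v$ as in Section~\ref{sec:hecke}. Let $\rho=\bigotimes_v\rho_v$, a representation of $C=\prod_vC_v$. We choose the phases so that $U_0^{P_0}=I$ and $U_1=\rho(A)$. Then $U^P=I$.

Let $\Lambda\subset C$ be the subgroup generated by $A$, of order $P$. We identify $\alpha\in\Z_P$ with the character $A^t\mapsto e(\alpha t)$ of $\Lambda$. For a set $S$ of places, put $C_S=\prod_{v\in S}C_v\subset C$ and $\Lambda_S=\Lambda\cap C_S$. Let
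\[
X_\alpha=\{\chi\in\widehat C:\chi|_\Lambda=\alpha\},\qquad d'=H_1/P=d/H_0 .
\]
Then $|X_\alpha|=|C|/P=(1+o(1))d'$ by \eqref{eq:growth}. Duality for finite abelian groups gives:
\begin{equation}\label{eq:dual}
\text{$X_\alpha$ restricts onto the characters of $C_S$ that agree with $\alpha$ on $\Lambda_S$, with fibres of equal size.}
\end{equation}
The spectral projections and multiplicities of $U_1$ are
\[
\Pi'_\alpha=\sum_{\chi\in X_\alpha}\bigotimes_v\pi_{\chi_v},\qquad d'_\alpha=\sum_{\chi\in X_\alpha}\prod_v\mult_v(\chi_v).
\]
Let $(e_i)_{i\le H_0}$ be an orthonormal eigenbasis of $U_0$, with eigenphases $\beta_i\in\frac1{P_0}\Z/\Z\subset\Z_P$, and put $t_{ki}(n)=\langle e_k|T_0(n)|e_i\rangle$. Then $\sum_{i,k}|t_{ki}(n)|^2=H_0$, and
\begin{equation}\label{eq:split}
d_\alpha=\sum_id'_{\alpha-\beta_i},\qquad
\Pi_{\alpha+\delta}T(n)\Pi_\alpha=\sum_{i,k}t_{ki}(n)\,|e_k\rangle\langle e_i|\otimes\Pi'_{\alpha+\delta-\beta_k}T_1(n)\Pi'_{\alpha-\beta_i}.
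\end{equation}

\subsection{Multiplicities}
An eigenspace can have unusual dimension only if many $\chi\in X_\alpha$ have a trivial component. We say that the place $v$ \emph{obstructs} $\alpha$ if $[C_v:\Lambda_{\{v\}}]\le\sqrt{q_v}$ and $\alpha$ is trivial on $\Lambda_{\{v\}}$. Let $v(\alpha)$ be the largest such place, or $0$ if there is none.

\begin{lem}\label{lem:mult}
For large $N$, the following hold uniformly in $\alpha$. If $v(\alpha)=0$, then $d'_\alpha=(1+o(1))d'$. If $d'_\alpha>0$, then $d'_\alpha\ge2^{-v(\alpha)-1}d'$.
\end{lem}
\begin{proof}
Put $v=v(\alpha)$. By \eqref{eq:dual}, for each $l>v$ the proportion of $\chi\in X_\alpha$ with $\chi_l=1$ is at most $q_l^{-1/2}$.

Suppose that $v=0$. The product $\prod_l\mult_l(\chi_l)$ equals $1$ if no component of $\chi$ is trivial. It lies in $[0,2^l]$ if $l$ is the last trivial component. So $|d'_\alpha/|X_\alpha|-1|\le\sum_l2^lq_l^{-1/2}=o(1)$.

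Now suppose that $d'_\alpha>0$. Let $B_l$ generate $C_l$, and consider the function
\[
h(\chi)=\prod_{l\le v,\ \mult_l(1)=0}(1-\chi_l(B_l)),\qquad\chi\in X_\alpha .
\]
It is not identically zero, because $d'_\alpha>0$. It is a translate of a linear combination of at most $2^v$ characters of the group $X_0$. We apply the uncertainty principle of Donoho and Stark \cite{DS}. Each Fourier coefficient is at most the mean of $|h|$, so $\max|h|$ is at most $2^v$ times that mean, and the support of $h$ has proportion at least $2^{-v}$. Every $\chi$ in the support with $\chi_l\ne1$ for all $l>v$ contributes at least $1$ to $d'_\alpha$. Hence
\[
\frac{d'_\alpha}{|X_\alpha|}\ge2^{-v}-\sum_{l>v}q_l^{-1/2}\ge2^{-v}\Big(1-\sum_l2^lq_l^{-1/2}\Big)=2^{-v}(1-o(1)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}(iii) along a regular set]
By \eqref{eq:split} and Lemma~\ref{lem:mult}, every nonzero $d_\alpha$ is at least $2^{-r-1}d'$, which tends to infinity by (R3). By Parseval's identity and Lemma~\ref{lem:local}(i),
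\[
\frac1P\sum_\alpha\Big(\frac{d'_\alpha}{d'}\Big)^2=\frac1{H_1^2}\sum_{B\in\Lambda}|\Tr\rho(B)|^2\le\frac1{H_1^2}\sum_{B\in C}|\Tr\rho(B)|^2\le\prod_v\Big(1+\frac1{q_v}\Big)\to1 .
\]
Since $d'_\alpha/d'$ has mean $1$, it tends to $1$ in mean square. So does $d_\alpha/d$, which is an average of its translates.
\end{proof}

\subsection{Spectral weights}
For $n\ne0$ and $\delta\in\Z_P$, define measures on $\Z_P$ by
\[
\nu_{n,\delta}(\alpha)=\frac1d\|\Pi_{\alpha+\delta}T(n)\Pi_\alpha\|_2^2,\qquad
\nu'_{n,\delta}(\alpha)=\frac1{d'}\|\Pi'_{\alpha+\delta}T_1(n)\Pi'_\alpha\|_2^2 .
\]
From \eqref{eq:split} and the formula for $\Pi'_\alpha$ we obtain
\begin{align}
\nu_{n,\delta}(\alpha)&=\sum_{i,k}\frac{|t_{ki}(n)|^2}{H_0}\,\nu'_{n,\delta+\beta_i-\beta_k}(\alpha-\beta_i),\label{eq:convex}\\
\nu'_{n,\delta}(\alpha)&=\frac1{|X_\delta|}\sum_{\gamma\in X_\delta}\ \sum_{\chi\in X_\alpha}\ \prod_vw_{n_v,\gamma_v}(\chi_v).\label{eq:product}
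\end{align}
The weights in \eqref{eq:convex} sum to $1$. When all $n_v$ are units, \eqref{eq:product} says that $\nu'_{n,\delta}$ is the law of $\chi|_\Lambda$, where $\gamma$ is uniform in $X_\delta$ and, given $\gamma$, the $\chi_v$ are independent with laws $w_{n_v,\gamma_v}$.

\begin{lem}\label{lem:weights}
For all $n\ne0$ and $\delta$, the measure $\nu_{n,\delta}$ has total mass at most $\Delta(n)^2$. For each $\beta\in\Z_P$ and each place $v$,
\[
\nu_{n,\delta}\{\alpha:v\text{ obstructs }\alpha-\beta\}\le3\Delta(n)^3q_v^{-1/4}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:convex} it suffices to prove this for $\nu'_{n,\delta}$, and by \eqref{eq:product} it suffices to prove it for each product measure $\bigotimes_lw_{n_l,\gamma_l}$. Let $b$ be the product of the $q_l$ over the places where $n_l$ is not a unit. At such a place $|E_l/n_lE_l|\ge q_l$, so $b\le\Delta(n)$. By Lemma~\ref{lem:local}(iii) the total mass is at most $b^2$.

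If $n_v$ is not a unit, then $q_v\le b$ and the second claim follows from the first. Suppose that $n_v$ is a unit and that the event is not empty. The event prescribes the restriction of $\chi_v$ to $\Lambda_{\{v\}}$, which leaves at most $\sqrt{q_v}$ values for $\chi_v$. By Cauchy--Schwarz and Lemma~\ref{lem:local}(iii), their $w_{n_v,\gamma_v}$-measure is at most $q_v^{1/4}(6/q_v)^{1/2}\le3q_v^{-1/4}$. The other places contribute a factor at most $b^2$.
\end{proof}

\begin{prop}\label{prop:key}
Uniformly in $n\ne0$,
\[
\sum_\alpha\nu_{n,0}(\alpha)\Big|\frac d{d_\alpha+1}-1\Big|\le o(1)\,\Delta(n)^3 .
\]
\end{prop}
\begin{proof}
Let $v^*(\alpha)=\max_iv(\alpha-\beta_i)$. If $v^*(\alpha)=0$, then $d_\alpha=(1+o(1))d$ by Lemma~\ref{lem:mult} and \eqref{eq:split}. Since $d\to\infty$, these $\alpha$ contribute $o(1)\Delta(n)^2$.

Suppose that $v^*(\alpha)=v\ge1$ and $\nu_{n,0}(\alpha)>0$. Then $d_\alpha>0$, so some $d'_{\alpha-\beta_i}$ is positive, and $d_\alpha\ge2^{-v-1}d/H_0$. By Lemma~\ref{lem:weights} and a union bound over $i$, these $\alpha$ have measure at most $3H_0\Delta(n)^3q_v^{-1/4}$. Their total contribution, summed over $v$, is at most $6\Delta(n)^3H_0^2\sum_v2^vq_v^{-1/4}$. We conclude by \eqref{eq:growth}.
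\end{proof}

\section{Quantum variance and convergence}\label{sec:var}

We now evaluate the sum of the numerators in \eqref{eq:ES}, together with its off-diagonal analogue. Put
\[
V_N(a,\delta)=\frac1d\sum_\alpha\|\Pi_{\alpha+\delta}\Op_N(a_0)\Pi_\alpha\|_2^2 .
\]

\begin{prop}\label{prop:sum}
For real smooth $a$, we have $V_N(a,\delta)=V(a,\delta)+o(1)$ uniformly in $\delta\in\Z_P$.
\end{prop}
\begin{proof}
Expanding the projections in powers of $U$ gives
\begin{equation}\label{eq:average}
\sum_\alpha\Pi_{\alpha+\delta}T(n)\Pi_\alpha=\frac1P\sum_{t\bmod P}e(\delta t)T(nA^t),
\end{equation}
and therefore
\[
V_N(a,\delta)=\sum_{n,m\ne0}\hat a(n)\overline{\hat a(m)}\sum_{t\bmod P}e(\delta t)\,\frac{\Tr(T(m)^*T(nA^t))}H .
\]
First let $a$ be a trigonometric polynomial and $N$ large. The trace vanishes unless $nA^t\equiv m\bmod N$. In that case $m=nA^s$ for some $s\in\Z$ by (R4). All $n_v$ are units, so $A^t\equiv A^s\bmod N_1$ and $t\equiv s\bmod P$. Since $U^P=I$, we get $T(nA^t)=T(m)$, and the trace equals $H$. Comparing with \eqref{eq:Vfourier} gives $V_N(a,\delta)=V(a,\delta)$.

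In general, $V_N(\cdot,\delta)^{1/2}$ is a seminorm, and Lemma~\ref{lem:weights} gives $V_N(a-a^R,\delta)^{1/2}\le\sum_{|n|>R}|\hat a(n)|\Delta(n)$. This tends to zero as $R\to\infty$, uniformly in $N$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
We prove the conclusions along any regular set, which suffices by Proposition~\ref{prop:density}. Part (iii) was proved in Section~\ref{sec:mult}. Let $d_{\min}\to\infty$ be the smallest nonzero multiplicity.

(i) By \eqref{eq:means}, the terms $|\Tr M_\alpha|^2$ contribute $O(1/d_{\min})$ to \eqref{eq:ES}. By Minkowski's inequality and Proposition~\ref{prop:key},
\[
\bigg(\sum_\alpha\|M_\alpha\|_2^2\Big|\frac1{d_\alpha+1}-\frac1d\Big|\bigg)^{1/2}\le o(1)\sum_{n\ne0}|\hat a(n)|\Delta(n)^{3/2}=o(1).
\]
Hence $\E S_N(a)=V_N(a,0)+o(1)\to V(a)$. Next, $S_N(a)$ is a sum of independent nonnegative contributions $S_\alpha$, one from each eigenspace. Lemma~\ref{lem:haar} gives
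\[
\Var S_N(a)\ll\frac1{d_{\min}}\sum_\alpha(\E S_\alpha)^2\le\frac{(\E S_N(a))^2}{d_{\min}}\to0 .
\]

(ii) For any eigenbasis, $\sum_{I_\delta}|F_{jk}|^2=Hd\,V_N(a,\delta)=Pd^2\,V_N(a,\delta)$. By part (iii) and Cauchy--Schwarz, $|I_\delta|=\sum_\alpha d_\alpha d_{\alpha+\delta}=(1+o(1))Pd^2$ uniformly in $\delta$. The claim follows from Proposition~\ref{prop:sum}.
\end{proof}

\section{Higher moments and Gaussian fluctuations}\label{sec:gauss}

For $p\nmid2\disc f$, let $\Lambda^{(p)}\subset\prod_{v\mid p}C_v$ be the group generated by $A\bmod p$, and define
\[
\kappa(p)=\min_{v\mid p}\,[C_v:\Lambda^{(p)}\cap C_v].
\]
For $g=1$ this is the index $(p\pm1)/\ord(A,p)$ of $A$ in its Hecke torus.

\begin{thm}\label{thm:crit}
The Gaussian law holds along every regular set on which $\sum_{p\mid N_1}1/\kappa(p)\to0$.
\end{thm}

Let $S$ be a set of places, and let $S'\subset S$ contain exactly one place over each prime that lies under $S$. Then $\Lambda_{S'}$ is contained in the product of the groups $\Lambda^{(p)}\cap C_v$ with $v\in S'$ and $v\mid p$. Therefore
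\begin{equation}\label{eq:index}
[C_S:\Lambda_S]\ge[C_{S'}:\Lambda_{S'}]\ge\prod_{p\text{ under }S}\kappa(p).
\end{equation}

\subsection{Trace estimates}
The next lemma shows that the numerators in \eqref{eq:ES} are now almost all equal, and that no compression is dominated by a few singular values.

\begin{lem}\label{lem:flat}
Under the hypothesis of Theorem~\ref{thm:crit}, fix $n,m\ne0$. The following hold uniformly in $\delta\in\Z_P$.
\begin{enumerate}[(i)]
\item The function $\Phi_\delta(\alpha)=\frac Pd\Tr(T(m)^*\Pi_{\alpha+\delta}T(n)\Pi_\alpha)$ has variance $o(1)$ with respect to the uniform measure on $\Z_P$.
\item $\displaystyle\frac1P\sum_\alpha\Big(\frac Pd\Big)^2\|\Pi_{\alpha+\delta}T(n)\Pi_\alpha\|_4^4=o(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that all $n_v$ and $m_v$ are units.

(i) Define $\Phi'_\delta$ in the same way from $T_1$, $\Pi'$ and $d'$. By \eqref{eq:split}, $\Phi_\delta$ is a linear combination of translates of functions $\Phi'_{\delta'}$, with coefficients $\overline{t_{ki}(m)}t_{ki}(n)/H_0$. The moduli of these coefficients sum to at most $1$, so it suffices to treat $\Phi'_\delta$. By \eqref{eq:average} for $T_1$, its Fourier coefficient at $B\in\Lambda$ is
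\[
\widehat\Phi(B)=\frac1P\sum_\alpha\alpha(B)\Phi'_\delta(\alpha)=\frac1{H_1}\sum_{B'\in\Lambda}\delta(B')\prod_v\Tr\big(T_v(m_v)^*T_v(n_vB'_v)\rho_v(B_v)\big).
\]
Fix the set $S=\{v:B_v\ne1\}\ne\emptyset$, and put $q_S=\prod_{v\in S}q_v$. For $v\notin S$, the local trace equals $q_v$ if $n_vB'_v=m_v$ and vanishes otherwise. These conditions restrict $B'$ to the empty set or to a coset of $\Lambda_S$, and the elements of that coset are determined by their components in $S$. So, as a function of $B$, $\widehat\Phi(B)$ is $q_S^{-1}$ times the tensor product of the matrices in Lemma~\ref{lem:local}(iv), applied to a vector of squared norm at most $|\Lambda_S|$. Hence
\[
\sum_{B\in\Lambda:\ \{v:B_v\ne1\}=S}|\widehat\Phi(B)|^2\le\frac{2^{|S|}|\Lambda_S|}{q_S}\le\frac{3^{|S|}}{[C_S:\Lambda_S]}.
\]
Summing over $S$ and using \eqref{eq:index}, the variance is at most $\prod_{p\mid N_1}(1+4^g/\kappa(p))-1=o(1)$.

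(ii) By \eqref{eq:average}, $\sum_\alpha\|\Pi_{\alpha+\delta}T(n)\Pi_\alpha\|_4^4\le H\mathcal E/P^4$, where $\mathcal E$ is the number of solutions in $\Lambda$ of $B_1+B_3\equiv B_2+B_4\bmod N_1$. Let $S$ be the set of places at which $B_1+B_3$ vanishes, and $S^c$ its complement. Given $S$ and $B_1$, there are at most $|\Lambda_{S^c}|$ choices for $B_3$. By \eqref{eq:conic} there are then at most two choices for $B_2$ at each place of $S^c$, and so at most $2^{|S^c|}|\Lambda_S|$ choices for $B_2$. Since $\Lambda_S\cap\Lambda_{S^c}$ is trivial, $|\Lambda_S||\Lambda_{S^c}|\le P$. Thus $\mathcal E\le P^2\sum_S2^{|S^c|}=3^rP^2$, and the quantity in (ii) is at most $3^r/d$. Finally \eqref{eq:index} gives $d\gg\prod_{p\mid N_1}\kappa(p)$, so $3^r/d\ll\prod_{p\mid N_1}3^g/\kappa(p)\to0$.
\end{proof}

\subsection{Convergence of the empirical distributions}
\begin{proof}[Proof of Theorem~\ref{thm:crit}]
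It suffices to test against bounded Lipschitz functions. By Theorem~\ref{thm:var}(i) and (ii) applied to $a-a^R$, we may also assume that $a$ is a trigonometric polynomial. Let $\delta=\delta_N\to\theta$, with $\delta=\theta=0$ in the diagonal case, and put
\[
K_\alpha=\frac{\sqrt H}d\,\Pi_{\alpha+\delta}\Op_N(a_0)\Pi_\alpha .
\]
The mean of $\|K_\alpha\|_2^2$ over $\alpha$ is $V_N(a,\delta)$. When $\delta=0$, the mean of $|\Tr K_\alpha|^2$ is $O(1/d)$ by \eqref{eq:means}. Together with Lemma~\ref{lem:flat}, Proposition~\ref{prop:sum} and Theorem~\ref{thm:var}(iii), this yields a set $\mathcal G\subset\Z_P$ of size $(1-o(1))P$ on which, uniformly,
\[
d_\alpha\sim d_{\alpha+\delta}\sim d,\qquad\|K_\alpha\|_2^2\to V(a,\theta),\qquad\|K_\alpha\|_4\to0,\qquad\text{and, if $\delta=0$, }\Tr K_\alpha\to0 .
\]
The indices with $\theta_j\in\mathcal G$ form a proportion $1-o(1)$ of all $j$. The pairs with $\theta_k\in\mathcal G$ form a proportion $1-o(1)$ of $I_\delta$. We discard the others.

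\emph{Diagonal elements.} If $\theta_j=\alpha\in\mathcal G$, then $F_j=d\langle u|K_\alpha|u\rangle$ with $u$ a uniform unit vector in the eigenspace. For $l\ge3$ we have $|\Tr K_\alpha^l|\le\|K_\alpha\|_4^{l-2}\|K_\alpha\|_2^2\to0$. So only products of disjoint transpositions without fixed points survive in \eqref{eq:moments}, and the moments of $F_j$ converge to those of $\RN(0,V(a))$, uniformly in $\alpha\in\mathcal G$. Thus the empirical average of a test function has the correct limiting expectation. It is a sum of independent terms of size $O(1/P)$, one for each $\alpha\in\mathcal G$, so its variance is $O(1/P)$.

\emph{Off-diagonal elements.} If $(j,k)\in I_\delta$ and $\theta_k=\alpha\in\mathcal G$, then $F_{jk}=d\langle u'|K_\alpha|u\rangle$, with $u$ and $u'$ independent uniform unit vectors in the two eigenspaces. This has the law of $\sqrt d\,\|K_\alpha u\|\cdot\sqrt d\,u'_1$, where $u'_1$ is a coordinate of $u'$. The second factor converges to $\CN(0,1)$. By \eqref{eq:moments}, $d\|K_\alpha u\|^2$ has mean $V(a,\theta)+o(1)$ and variance $O(\|K_\alpha\|_4^4)$. Hence $F_{jk}$ converges to $\CN(0,V(a,\theta))$, uniformly in $\alpha\in\mathcal G$. The contributions of $\alpha$ and $\alpha'$ to an empirical average are independent unless $\alpha'-\alpha\in\{0,\pm\delta\}$, so the variance is again $O(1/P)$.
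\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
(i) For $k\ge1$, let $s$ be the number of pairs $n,m\ne0$ with $|n|,|m|\le k$ lying in different orbits. The pairs $n,-n$ show that $s\ge1$. Put $\ell=2^gks$, and let $L$ be the splitting field of $f(x^\ell)$. If a large prime $p$ splits completely in $L$, then each $C_v$ over $p$ is $\F_p^*$, $\ell$ divides $p-1$, and each component of $A$ is an $\ell$th power. So $\kappa(p)\ge\ell$. By Lemma~\ref{lem:primes}(ii) we can choose $s$ distinct such primes, all larger than $e^{ks}$, one separating each of the pairs. Let $N=N_1$ be their product and $N_0=1$. Then $\epsilon_N\le1/k$ and $\sum_{p\mid N}1/\kappa(p)\le1/k$, and (R2) is trivial. By \eqref{eq:index}, the quantity in (R3) is $\gg(\ell/2^g)^s\ge k$. As $k$ varies these $N$ form a regular set, and Theorem~\ref{thm:crit} applies.

(ii) For $p\nmid2\disc f$, the places over $p$ correspond to the primes of $\Q(\lambda+\lambda^{-1})$ over $p$. This field is Galois and not cyclic, so there are at least two of them. Since $\Q(\lambda)$ is also Galois, all the $C_v$ over $p$ have the same order. Given $v$, choose another place $v'$ over $p$, and let $t$ be the order of $A$ in $C_{v'}$. Every element of $\Lambda^{(p)}\cap C_v$ is trivial at $v'$, so it is a power of $A^t$. As $t$ divides $|C_v|$, the index of $\Lambda^{(p)}\cap C_v$ in $C_v$ is at least $t$. Also $p$ divides the nonzero integer $\det(A^t-I)$, so $t\gg\log p$. Hence $\kappa(p)\gg\log p$, and the hypothesis of Theorem~\ref{thm:crit} follows from (R1).
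\end{proof}

For an example, let $A_k=\left(\begin{smallmatrix}1&2k\\2&1+4k\end{smallmatrix}\right)$ and $A=A_1\otimes A_2\otimes A_4$. This matrix is congruent to $I$ modulo $2$ and preserves the unimodular alternating form $\omega\otimes\omega\otimes\omega$. After an integral change of basis it lies in $\mathrm{Sp}(8,\Z)$. The eigenvalues of the three factors generate $\Q(\sqrt2)$, $\Q(\sqrt6)$ and $\Q(\sqrt5)$. The eight eigenvalues of $A$ are real, distinct and conjugate, and each generates the compositum. The Galois groups of $\Q(\lambda)$ and $\Q(\lambda+\lambda^{-1})$ are therefore $(\Z/2\Z)^3$ and $(\Z/2\Z)^2$.

\section{Collapse of the distribution on $\T^2$}\label{sec:collapse}

Let $g=1$, so that places are primes, and let $\Ns$ be the set from Proposition~\ref{prop:density}. Call a prime $p\mid N_1$ \emph{special} for $N$ if
\[
p\equiv-1\bmod4\disc f,\qquad\tfrac{p-1}2\ \text{ divides }\ord(A,p),\qquad\tfrac{p-1}2\ \text{ is prime to }\ord(A,2N/p).
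\]
Since $\disc f>0$, the first condition implies that $f$ splits modulo $p$. So $C_p\cong\F_p^*$, and the subgroup $C_p^\square$ of squares has odd order. The element $A^{2\ord(A,2N/p)}$ generates $C_p^\square$ at $p$ and is trivial at the other places. Hence $C_p^\square\subset\Lambda$.

\begin{lem}\label{lem:special}
Under GRH, the number of special primes tends to infinity along a subset of $\Ns$ of density one.
\end{lem}
\begin{proof}
Let $x$ be large, $y=\log\log x$ and $z=y^4$. Consider the primes $p$ with $e^{\sqrt{\log x}}<p\le x$ and $p\equiv-1\bmod4\disc f$ such that $(p-1)/2$ has no prime factor up to $z$. These conditions select a proportion $\gg1/\log z$ of the reduced classes to a modulus $e^{O(z)}=p^{o(1)}$. By the prime number theorem in progressions under GRH, the reciprocals of these primes sum to $\gg y/\log y$.

By \cite[Theorem 2]{Ku}, GRH implies that the number of $p\le X$ with $\ord(A,p)<p/(\log\log p)^2$ is $O(\pi(X)(\log\log X)^{-3/2})$. Those primes have a convergent sum of reciprocals. Remove them, and call the remaining set $\mathcal P$. For $p\in\mathcal P$, the index $(p-1)/\ord(A,p)$ is at most $y^2\le z$, so it divides $2$. By the Tur\'an--Kubilius inequality, all but $o(x)$ integers $N\le x$ have $\gg y/\log y$ prime factors in $\mathcal P$. For $N\in\Ns$ these divide $N_1$, because $N_0\le\log x$.

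Suppose that such a factor $p$ is not special. Then some prime $\ell>z$ divides both $p-1$ and $\ord(A,2N/p)$. The latter divides $|\mathrm{SL}_2(\Z/(2N/p)\Z)|$, so $N$ has a second prime factor $p'\equiv0,\pm1\bmod\ell$. By the Brun--Titchmarsh inequality, the number of $N\le x$ for which this happens is at most
\[
x\sum_{\ell>z}\bigg(\sum_{p\le x,\ p\equiv0,\pm1\bmod\ell}\frac1p\bigg)^2\ll x\sum_{\ell>z}\frac{y^2}{\ell^2}=o(x).\qedhere
\]
\end{proof}

Each special prime distorts the spectral weights by a definite amount. Let $p$ be special, suppose that $n_p$ is a unit, and let $\eta$ be the quadratic character of $C_p$. Push the probability measure $\bar w=\frac12(w_{n_p,1}+w_{n_p,\eta})$ forward to the dual group of $C_p^\square$. Let $Z_p$ be the density of the result with respect to the uniform measure, and write $\langle\cdot\rangle$ for the uniform average.

\begin{lem}\label{lem:distort}
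There is an absolute constant $c_0>0$ such that $\langle\sqrt{Z_p}\rangle\le1-c_0$ for all large special $p$.
\end{lem}
\begin{proof}
Use $n_p$ to identify $W_p$ with $\F_p\times\F_p$, so that $n_p=1$, $\xi=(s,-s)$ with $s\ne0$, and $B=(b,b^{-1})$. We may realize the representation on $L^2(\F_p)$ by
\[
T(x_1,x_2)\phi(y)=\psi(\tfrac12sx_1x_2+sx_2y)\phi(y+x_1),\qquad\rho(B)\phi(y)=\phi(by).
\]
An orthonormal eigenbasis of $\rho$ consists of the point mass at $0$ and the normalized multiplicative characters. Weil's bound \cite{We} gives $\sum_y\psi(sy)\chi(y+1)\bar\chi'(y)\ll\sqrt p$ for all $\chi,\chi'$. The entries of $T(n_p)$ involving the point mass are trivially $O(p^{-1/2})$. So all entries of $T(n_p)$ in this basis are $O(p^{-1/2})$, and $Z_p\ll1$.

For $B\in C_p^\square$, formula \eqref{eq:Qgamma} gives
\[
\widehat Z_p(B):=\sum_\chi\chi(B)\bar w(\chi)=\frac1p\sum_{B'\in C_p^\square}\Tr(T(1)^*T(B')\rho(B)).
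\]
Let $B\ne1$ and $B'=(t,t^{-1})$. Then $T(1)^*T(B')=\psi(\frac s2(t-t^{-1}))T(B'-1)$ and $\Nm(B'-1)=2-t-t^{-1}$. By Lemma~\ref{lem:local}(i),
\[
|\widehat Z_p(B)|=\frac{|\Sigma_b|}p,\qquad\Sigma_b=\sum_{t\in C_p^\square}\psi\Big(\frac{s(bt+t^{-1})}{b-1}\Big).
\]
Since $-1$ is not a square, $\overline{\Sigma_b}$ is the same sum taken over the nonsquares. Thus $\Sigma_b-\overline{\Sigma_b}$ is a Sali\'e sum. For $b_1b_2\ne0$, such a sum satisfies $|\sum_{t\ne0}\eta(t)\psi(b_1t+b_2/t)|=\sqrt p\,|\sum_{y^2=b_1b_2}\psi(2y)|$ \cite[Lemma 12.4]{IK}. Writing $b=y^2$, we obtain $|\Sigma_b|\ge\sqrt p\,|\Re\psi(2sy/(y^2-1))|$. By Parseval's identity and Weil's bound for additive character sums of rational functions,
\[
\langle(Z_p-1)^2\rangle=\sum_{B\ne1}|\widehat Z_p(B)|^2\ge\frac1{4p}\sum_{y\ne0,\pm1}\Big(1+\Re\psi\Big(\frac{4sy}{y^2-1}\Big)\Big)=\frac14+O(p^{-1/2}).
\]
Since $\langle Z_p\rangle=1$ and $Z_p\ll1$, we conclude that $1-\langle\sqrt{Z_p}\rangle=\frac12\langle(\sqrt{Z_p}-1)^2\rangle\gg\langle(Z_p-1)^2\rangle\gg1$.
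\end{proof}

The distortions at different primes are independent. They therefore accumulate, as in Kakutani's theorem on product measures \cite{Ka}.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let $N\to\infty$ along the set from Lemma~\ref{lem:special}, and fix $n\ne0$. Let $S$ be the set of special primes. The cyclic group $\Lambda$ has at most one element of order two. After removing at most one prime from $S$, we may assume that this element is not in $C_S$. Then $\Lambda_S$ has odd order, and so $\Lambda_S=\prod_{p\in S}C_p^\square$.

We compute the image of $\nu_{n,0}$ under restriction of characters from $\Lambda$ to $\Lambda_S$. The order of $\Lambda_S$ is prime to $P_0$, so every $\beta_i$ is trivial on $\Lambda_S$. By \eqref{eq:convex} it suffices to find the image of $\nu'_{n,\delta}$ when $\delta$ is trivial on $\Lambda_S$. If $\gamma$ is uniform in $X_\delta$, then by \eqref{eq:dual} the components $\gamma_p$ with $p\in S$ are independent and uniform in $\{1,\eta\}$. By \eqref{eq:product}, the image is thus the product measure with density $\prod_{p\in S}Z_p$. Cauchy--Schwarz in each fibre of the restriction map, followed by Lemma~\ref{lem:distort}, gives
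\[
\sum_\alpha\Big(\frac{\nu_{n,0}(\alpha)}P\Big)^{1/2}\le\prod_{p\in S}\langle\sqrt{Z_p}\rangle\le(1-c_0)^{|S|}\to0 .
\]
By \eqref{eq:moments}, \eqref{eq:means} and $N=Pd$,
\begin{align*}
\E\Big[\frac1N\sum_j\sqrt N\,|\langle\varphi_j|T(n)|\varphi_j\rangle|\Big]
&\le\frac1{\sqrt N}\sum_\alpha\big(\|\Pi_\alpha T(n)\Pi_\alpha\|_2+|\Tr(T(n)\Pi_\alpha)|\big)\\
&\le\sum_\alpha\Big(\frac{\nu_{n,0}(\alpha)}P\Big)^{1/2}+\Big(\frac{4\Delta(n)}d\Big)^{1/2}\longrightarrow0 .
\end{align*}
This proves the theorem for trigonometric polynomials. For smooth $a$, the contribution of $a-a^R$ is at most $(\E S_N(a-a^R))^{1/2}$, which tends to $V(a-a^R)^{1/2}$ by Theorem~\ref{thm:var}. Letting $R\to\infty$ finishes the proof.
\end{proof}

\end{document}
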